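# A short proof that there are finitely many vertex-transitive polyhedra of genus at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gévay, Schulte and Wills showed that the symmetry group of a vertex-transitive polyhedron of genus at least 2 is a Platonic rotation group, and that there are only finitely many such polyhedra. We give a short proof of both statements. One Euler count handles all reducible groups at once. For the four remaining groups that must be excluded, we show that the edge graph is planar, which forces genus 0.

## 1. The theorem and its history

A *polyhedron* $P$ is a connected closed surface in $\mathbb R^3$ made of finitely many convex polygons, its *faces*. Any two faces are disjoint or meet in a common vertex or a common edge. We call $P$ *vertex-transitive* if the isometries that permute its faces act transitively on its vertex set $V$. We do not need the assumption, made in [1], that adjacent faces are not coplanar.

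**Theorem** (Gévay–Schulte–Wills [1, Theorem 4.1]). *The symmetry group of a vertex-transitive polyhedron of genus $g\ge2$ is the rotation group of a Platonic solid. There are only finitely many combinatorial types of such polyhedra in the whole range $g\ge 2$.*

**Previous work.** Grünbaum and Shephard [3] found infinitely many vertex-transitive polyhedra of genus 1, and five of higher genus. Seven of higher genus are listed in [1]. Taking the theorem as a starting point, Leopold [6] proved that the group acts simply transitively on the vertices, and classified the tetrahedral case.

The only earlier proof of the theorem that I know is the one in [1]. It goes through the seven infinite families of reducible subgroups of $O(3)$ and reconstructs the possible polyhedra face by face. It excludes the irreducible groups that contain reflections by arguing that $P$ would be convex.

**What is new.** The contribution here is the proof.

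* A single count replaces the analysis of the seven reducible families. It needs no list of groups, face shapes or polyhedra. It also covers the small reducible groups, which [1] sets aside because they do not affect finiteness.
* In the irreducible cases we only have to show that the edge graph is planar.
* This gives a complete treatment of the pyritohedral group. That case is only sketched in the arXiv version of [1], and the convexity asserted there can fail. Jessen's icosahedron [5] is vertex-transitive, has pyritohedral symmetry and is not convex.

From [1] I keep the division into three cases, the observation that a reducible group puts the vertices in two parallel planes, and the idea that mirrors confine the edges. Lemma 2 below is known in topological graph theory [7, 8] and rests on Tutte's idea of peripheral cycles [9]. Both lemmas are proved here.

Besides elementary surface topology, we use two textbook facts.

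**(F1)** [2, Chapter 2]. A finite subgroup of $O(3)$ that preserves no line through the origin is conjugate to one of the following:

* the rotation group of a Platonic solid, of order 12, 24 or 60;
* the full symmetry group of a Platonic solid, which is generated by reflections;
* the *pyritohedral group* $T_h$, consisting of the cyclic permutations of the three coordinates combined with arbitrary sign changes.

**(F2)** [4, §1.12]. If a finite subgroup of $O(3)$ is generated by reflections, then each orbit meets each closed chamber in exactly one point. (The chambers are the regions into which the mirrors cut space.)

## 2. Two lemmas

The *cells* of $P$ are its vertices, edges and faces. Their relative interiors partition $P$. Each edge lies in exactly two faces. The edges at a vertex form a single cycle of length at least 3, in which two edges are *consecutive* exactly when they lie in a common face.

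Let $G$ be a group of symmetries of $P$ that is transitive on $V$. Since $V$ does not lie in a plane, $G$ is finite. Put the origin at the centroid of $V$. Then $G\subset O(3)$, and $V$ lies on a sphere about the origin. A *mirror* is the fixed plane of a reflection in $G$.

**Lemma 1** (compare [1, Lemma 4.1]). *An element of $G$ that fixes a relative interior point of a cell maps that cell to itself. In particular, a cell with vertices strictly on both sides of a mirror is symmetric in that mirror. Also, $0\notin P$.*

*Proof.* Distinct cells have disjoint relative interiors, which gives the first claim. A plane with vertices of a cell strictly on both sides meets its relative interior, which gives the second. A cell with $0$ in its relative interior would be $G$-invariant, so it would contain all of $V$, which is impossible. ∎

**Lemma 2.** *If the edge graph $\Gamma$ of a polyhedron $P$ is planar, then $P$ has genus $0$. This applies in particular if every edge lies in a supporting plane of $\operatorname{conv}V$.*

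*Proof.* Let $F$ be a face. It is a closed disc, so $P\setminus F$ is connected. For any other face $F'$, the set $\partial F'\setminus F$ is connected, because $F\cap F'$ is empty, a vertex or an edge. A path in $P\setminus F$ between points of $\Gamma$ can therefore be rerouted along face boundaries while still avoiding $F$. So $\Gamma\setminus\partial F$ is connected.

Now draw $\Gamma$ on the sphere. By this connectedness, one of the two open discs bounded by $\partial F$ misses $\Gamma$, so it is a region of the drawing. Distinct faces give distinct regions. The two faces at an edge give both regions at that edge, so every region arises in this way. Euler's formula now gives $\chi(P)=2$.

Under the last hypothesis of the lemma, $\Gamma$ is already drawn on the topological sphere $\partial\operatorname{conv}V$. ∎

## 3. Proof of the theorem

**Proposition A.** *If $G$ preserves a line through the origin, then $P$ has genus at most $1$.*

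*Proof.* Take the line to be the $z$-axis. Then $|z|$ is constant on $V$, so $V$ lies on two circles, in planes $z=\pm h$ with $h>0$.

By transitivity, every vertex lies on the same number $d$ of horizontal edges. The edges in the upper plane are non-crossing chords of a circle. Such a graph has a vertex of degree at most 2: if it has more than three vertices, extend it to a triangulation of the inscribed polygon and take the tip of an ear. Hence $d\le2$.

Each non-horizontal face is a convex polygon crossing the plane $z=0$, so it has exactly two non-horizontal edges. Each non-horizontal edge lies in exactly two faces, both non-horizontal. These edges and faces are thus equal in number and cancel in the Euler characteristic. Therefore
$$
2-2g=|V|-\frac d2\,|V|+\#\{\text{horizontal faces}\}\ \ge\ 0. \qquad ∎
$$

**Proposition B.** *If $G$ is generated by reflections, then $P$ has genus $0$.*

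*Proof.* Let $uv$ be an edge with midpoint $m$. By Lemma 1, $m\neq0$, and any mirror strictly separating $u$ from $v$ passes through $m$. So no mirror strictly separates $u$ from $m$. Hence a closed chamber $C$ that contains $(u+m)/2$ contains both $u$ and $m$.

Let $x$ be an interior point of $C$, and let $w\in V$ maximize $\langle x,w\rangle$. Then $w\in C$, since otherwise reflecting $w$ in a mirror that separates it from $x$ would increase the inner product. By (F2), $w=u$.

Letting $x\to m$, we see that $u$ maximizes $\langle m,\cdot\rangle$ on $V$. So does $v$, because $|u|=|v|$ gives $\langle m,u\rangle=\langle m,v\rangle$. Thus every edge lies in a supporting plane of $\operatorname{conv}V$, and Lemma 2 applies. ∎

**Proposition C.** *If $G=T_h$, then $P$ has genus $0$.*

*Proof.* Let $\rho(x,y,z)=(z,x,y)$. For a point $w$, write $w_x,w_y,w_z$ for the points obtained by changing the sign of the indicated coordinate. Interchanging two coordinates normalizes $T_h$, so we may assume that the vertices in the closed positive octant are
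$$
v=(a,b,c),\qquad p=\rho^{-1}v=(b,c,a),\qquad q=\rho v=(c,a,b),
$$
with $0\le a\le b\le c$. By Lemma 1, every edge either lies in a closed octant or joins a vertex $w$ to $w_x$, $w_y$ or $w_z$. In the latter case it is $G$-equivalent to one of the segments
$$
X=vv_x,\qquad Y=vv_y,\qquad Z=vv_z .
$$

An edge in a closed octant lies in one of the supporting planes $\pm x\pm y\pm z=a+b+c$. The segments $X$ and $Y$ lie in the supporting plane $z=c$. If $b=c$, then $Z$ lies in the supporting plane $y=c$. So by Lemma 2 we may assume that **$Z$ is an edge and $b<c$**.

Then no vertex lies on the axis $\ell=\{x=y=z\}$ of $\rho$. A cell whose relative interior meets $\ell$ is $\rho$-invariant, so it contains a triangle $w,\rho w,\rho^2w$ perpendicular to $\ell$. Consequently:

$(*)$ *No edge meets $\ell$, and no face containing $Y$ or $Z$ meets $\ell$.*

In particular $a<b$, since otherwise $(a,a,a)\in Z$.

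*Claim: $Y$ is not an edge.* Suppose it is. By Lemma 1, a face containing $Y$ is symmetric in the plane $y=0$, and a face containing $Z$ is symmetric in the plane $z=0$. This has three consequences.

1. No face contains both $Y$ and $Z$. It would contain the four points $(a,\pm b,\pm c)$, hence $(a,a,a)$, contrary to $(*)$.
2. No face contains both $Z$ and $q$. It would contain $(a,b,\pm c)$ and $(c,a,\pm b)$. The segment from $(a,b)$ to $(c,a)$ contains a point $(s,s)$ with $a\le s\le b$. So the face would contain $(s,s,s)$, contrary to $(*)$.
3. No face contains both $Y$ and $p$. It would contain $p,p_y,v$, so its image under $\rho$ would contain $v,v_z,q$, contrary to 2.

If $a>0$, put $p'=q'=v_x$. If $a=0$, put $p'=p_x$ and $q'=q_x$. In both cases, all neighbours of $v$ are among
$$
v_y,\ v_z,\ p,\ p',\ q,\ q'.
$$
When $a=0$, reflection in $x=0$ fixes $Y$ and $Z$, so 2 and 3 also hold with $q'$ and $p'$ in place of $q$ and $p$. In both cases, therefore, the two edges consecutive to $Z$ at $v$ must be $vp$ and $vp'$. Likewise, the two consecutive to $Y$ must be $vq$ and $vq'$.

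The face through $Z$ and $vp$ contains $v,v_z,p,p_z$. Its image under $\rho$ contains $q,q_x,v,v_x$, so $vq$ and $vq'$ are consecutive. The three edges $Y,vq,vq'$ are now pairwise consecutive, so they form the whole cycle of edges at $v$. But $Z$ is a fourth edge at $v$. This contradiction proves the claim.

It remains to show that $\Gamma$ is planar. Let $v^*=(a,c,b)$ and $K=\operatorname{conv}(Gv^*)$. Since $0\le a<b<c$, the points $v$ and $v^*$ have the same stabilizer in $G$. So $\gamma v\mapsto\gamma v^*$, for $\gamma\in G$, is an equivariant bijection from $V$ to the vertex set of $K$. It preserves the signs of all coordinates.

This bijection takes an edge in a closed octant to a side of one of the triangular faces of $K$ in the planes $\pm x\pm y\pm z=a+b+c$. If $a>0$, it takes $X$ and $Z$ to sides of the rectangle $K\cap\{y=c\}$, which is the face of $K$ with vertices $(\pm a,c,\pm b)$. If $a=0$, then $X$ is not an edge, and $Z$ goes to the edge $K\cap\{y=c\}$ of $K$.

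By the claim, this accounts for all edges of $P$ up to symmetry. So $\Gamma$ is isomorphic to a subgraph of the graph of the convex polytope $K$. It is therefore planar, and Lemma 2 applies. ∎

**Proof of the Theorem.** Let $G$ be the full symmetry group of a vertex-transitive polyhedron of genus at least 2. By (F1) and Propositions A, B and C, it is a Platonic rotation group. Hence $|V|\le|G|\le60$. The combinatorial type of a polyhedron is determined by the cyclically ordered vertex lists of its faces, and on at most 60 vertices there are only finitely many collections of such lists. ∎

## 4. The companion statement for genus 0 and 1

Theorem 4.2 of [1] says that a reducible symmetry group forces genus 0 or 1, and that each of these genera has infinitely many vertex-transitive polyhedra. The first assertion is Proposition A, and regular prisms give the examples of genus 0. For completeness, we verify a family of tori of the kind found by Grünbaum and Shephard [3]. It is not needed for the proof above.

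Let $n\ge10$, $\theta=2\pi/n$ and $\zeta=e^{i\theta}$. In $\mathbb C\times\mathbb R$ put $u_j=(\zeta^j,0)$ and $w_j=(\zeta^j,1)$, with $j$ taken modulo $n$. Take the rectangles $u_ju_{j+1}w_{j+1}w_j$ and the triangles $u_jw_{j+2}w_{j+3}$ and $u_ju_{j+1}w_{j+3}$.

At height $t\in(0,1)$, the rectangles cut out a regular $n$-gon. The triangles cut out the closed polygon $\alpha,\beta,\zeta\alpha,\zeta\beta,\dots$, where $\alpha=1-t+t\zeta^2$ and $\beta=1-t+t\zeta^3$. Its vertices lie on open diagonals of the $n$-gon, so it lies strictly inside the $n$-gon.

Put $\delta=t(1-t)(\sin3\theta-\sin2\theta)$, which is nonnegative because $n\ge10$. Then
$$
\operatorname{Im}(\bar\alpha\beta)=\delta+t^2\sin\theta>0,\qquad
\operatorname{Im}(\bar\beta\zeta\alpha)=\delta+(1-t)^2\sin\theta>0 .
$$
So the argument increases strictly along $\alpha,\beta,\zeta\alpha$, by less than $\pi$ on each segment, and hence by exactly $\theta$ in total. The inner polygon is therefore simple.

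Thus the triangles and the rectangles form two annuli that meet only along their common boundary, and together they form a polyhedral torus with $2n$ vertices. Rotation through $\theta$ and the half-turn $(\xi,t)\mapsto(\bar\xi,1-t)$ generate a vertex-transitive group of symmetries.

Finally, no two adjacent faces are coplanar, as [1] requires. Each triangle enters the interior of the prism, and the horizontal sides of adjacent triangles differ in direction by $2\theta$ or $3\theta$.
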